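\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Log}{{\rm L}}
\newcommand{\LogCFL}{{\rm LogCFL}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{A Simple Logspace Algorithm for Isomorphism\\ on Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Tor\'an and Wagner placed isomorphism of bounded treewidth graphs in \LogCFL, and Elberfeld and Schweitzer later lowered the bound to \Log. We give a short proof of the stronger bound. It turns a graph into a single tree of polynomial size, and the only algorithmic results it needs are the logspace algorithms for undirected reachability and tree canonization. We obtain the following:
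\begin{itemize}
\item Graphs of bounded treewidth can be canonized in logspace. Their isomorphism problem is therefore in \Log, and in particular in \LogCFL. No decomposition has to be given.
\item The same holds for graphs of bounded tree distance width.
\item Given two graphs with tree decompositions of bounded width, one can decide in logspace whether some isomorphism respects the decompositions.
\end{itemize}
\end{abstract}

\section{Introduction}

Two graphs are isomorphic if one can be turned into the other by renaming its vertices. The Graph Isomorphism problem asks whether this is the case, and the canonization problem asks for a fixed representative of the isomorphism class of a graph. For several graph classes both problems can be solved in logarithmic space. Examples are trees~\cite{Lin92}, $k$-trees~\cite{ADKK} and planar graphs~\cite{DLNTW}.

For graphs of bounded treewidth, Bodlaender~\cite{Bo90} gave a polynomial time isomorphism test, and Grohe and Verbitsky~\cite{GV06} obtained the bound ${\rm TC}^1$. Das, Tor\'an and Wagner~\cite{DTW} improved it to \LogCFL. They extend Lindell's isomorphism order to graphs of bounded tree distance width and derive a test for isomorphisms that respect given decompositions. This test is called by a pushdown machine that simulates Wanke's treewidth algorithm~\cite{Wa94}, and the decomposition the machine starts from is computed using~\cite{GLS}. Wagner~\cite{Wa11} showed that canonization is in ${\rm AC}^1$.

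Finally, Elberfeld and Schweitzer~\cite{ES} proved that both problems can be solved in logspace. They add edges between highly connected vertices, decompose the resulting graph invariantly along clique separators, and compute a family of decompositions for every part, building on~\cite{EJT,LPPS}. They then define an order on these nested decompositions and show that a suitable recursion evaluates it in logspace.

In this paper we give a simpler proof of these results. It needs no clique separators, no external algorithm for tree decompositions, and no new isomorphism order. We delete a few vertices, recurse on the remaining components, and try all candidates whenever there is no invariant choice. We record the whole recursion as a tree and hand it to Lindell's algorithm, which is used unchanged.

The difficulty is to keep this tree small. For a connected set $C$, let $s(C)$ be the size of a largest proper connected subset that has no more neighbors than $C$. The neighbors of these largest subsets supply $O(|C|/s(C))$ candidate vertices. Along a branch of the recursion, the ratios $|C|/s(C)$ telescope over the sets with the same number of neighbors, so their product is polynomial. When the ratio is below $2$, an invariant shortcut avoids paying the constant factor too often.

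Several ingredients come from earlier work. The recursion follows the treewidth approximation of Robertson and Seymour~\cite{RS}. Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS} made that recursion invariant using extremal minimum separators and submodularity, and Lemmas~\ref{lem:wide} and~\ref{lem:cap} are in their spirit. The count in Lemma~\ref{lem:M} is a weak form of the bound on important separators~\cite{Ma06,CLL}. Charging choices to the decrease in size goes back to Lindell and is central in~\cite{DLNTW,ES}. Separator recursions of logarithmic depth are used in~\cite{GV06,Wa11}, and encodings by labeled trees in~\cite{ADKK,BD}. Our contribution is the choice of candidates, the telescoping bound and the shortcut. All the lemmas are proved below.

\section{Preliminaries}

\Log\ is the class of problems decidable in deterministic logarithmic space, and \LogCFL\ is the class of problems logspace reducible to a context free language. We have $\Log\subseteq\LogCFL$, and logspace computable functions are closed under composition. We use two published results.

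\begin{theorem}[Reingold \cite{Re08}]\label{thm:reingold}
Reachability in undirected graphs is in \Log.
\end{theorem}

\begin{theorem}[Lindell \cite{Lin92}]\label{thm:lindell}
There is a logspace computable function from rooted trees to strings that takes the same value on two trees if and only if they are isomorphic.
\end{theorem}

Graphs are finite, simple and undirected. Let $G=(V,E)$ have $n\ge 2$ vertices. A \emph{piece} is a nonempty subset of $V$ that induces a connected subgraph. The \emph{components} of a set $A\subseteq V$ are the maximal pieces contained in it. We write $\Gamma(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and put $\partial(A)=|\Gamma(A)|$. A component $D$ of $A$ satisfies $\Gamma(D)\subseteq\Gamma(A)$.

For a fixed set $L\subseteq V$, the function $f(A)=|(L\cup\Gamma(A))\setminus A|$ is \emph{submodular}:
\begin{equation}\label{eq:sub}
f(A\cap B)+f(A\cup B)\le f(A)+f(B).
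\end{equation}
Indeed, $f(A)=|g(A)|-|A|$ for $g(A)=L\cup A\cup\Gamma(A)$, and we have $g(A\cup B)=g(A)\cup g(B)$ and $g(A\cap B)\subseteq g(A)\cap g(B)$. Taking $L=\emptyset$ shows that $\partial$ is submodular.

A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $X_i\subseteq V$ for every node $i$ of $T$. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{width} is $\max_i|X_i|-1$, and the \emph{treewidth} of $G$ is the least possible width. As in~\cite{DTW}, a bound on the treewidth is a promise about the input. (It can be checked in logspace~\cite{EJT}, but we do not need this.)

To \emph{canonize} a class of graphs is to number the vertices of each of its members with $1,\dots,n$ in such a way that isomorphic graphs get the same adjacency matrix. This matrix is the \emph{canon}.

\section{Graphs of bounded treewidth}

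In this section we prove the main result.

\begin{theorem}\label{thm:main}
For every $k\ge1$, the graphs of treewidth at most $k$ can be canonized in logspace.
\end{theorem}

Fix $k$ and a graph $G$ of treewidth at most $k$. We use the constants
\[
t=3k+3,\qquad c=t^{t+2},\qquad K=2t+2c .
\]
Constants hidden in $O(\cdot)$ depend only on $k$, and logarithms are binary. A piece $C$ is \emph{narrow} if $\partial(C)\le t$, and \emph{wide} otherwise.

\subsection{Invariant separating sets}

\paragraph{Wide pieces.}
An \emph{$L$--$R$ separator} is a vertex set that meets every path from $L$ to $R$. It may contain vertices of $L$ and $R$. The following lemma is standard, and it is the only place where treewidth is used.

\begin{lemma}\label{lem:wide}
Let $C$ be a wide piece and $S=\Gamma(C)$.
\begin{itemize}
\item[(a)] For each partition $(L,R)$ of $S$, exactly one $L$--$R$ separator $X$ of minimum size minimizes the number of vertices reachable from $L\setminus X$ in $G-X$. We denote it by $X_L$.
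\item[(b)] Some partition is \emph{good}, meaning that $|X_L|<\min(|L|,|R|)$.
\item[(c)] If $(L,R)$ is good, then every component $D$ of $C\setminus X_L$ has $\partial(D)<\partial(C)$. In particular, $X_L$ meets $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a separator $X$, let $A(X)\subseteq V\setminus R$ be the set of vertices reachable from $L\setminus X$ in $G-X$. For $A\subseteq V\setminus R$, the set $Y(A)=(L\cup\Gamma(A))\setminus A$ is a separator. We have $Y(A(X))\subseteq X$ and $A(Y(A))\subseteq A$. Hence every minimum separator $X$ equals $Y(A(X))$, and $A(X)$ minimizes $|Y(A)|$ among the sets $A\subseteq V\setminus R$. By~\eqref{eq:sub} the minimizers are closed under intersection, so there is a least one, $A_0$. Then $X_L=Y(A_0)$ is a minimum separator with $A(X_L)=A_0$, and every other minimum separator $X$ has $A(X)\supsetneq A_0$.

(b) Root a tree decomposition of width at most $k$. Take a deepest node such that the bags in its subtree cover more than half of $S$, and let $X$ be its bag. A component of $G-X$ is either covered by the subtree of one child or avoids all bags in the subtree of the node. So it contains at most half of $S$.

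Divide $S$ into its intersections with these components and the singletons of $S\cap X$. Each class has at most $|S|/2$ elements. Collect classes in order of decreasing size until their union $L$ has at least $|S|/3$ elements. Then $|L|\le 2|S|/3$. The set $X$ separates $L$ from $R=S\setminus L$, and so
$|X_L|\le k+1<|S|/3\le\min(|L|,|R|)$.

(c) We have $\Gamma(D)\subseteq S\cup X_L$, and $D$ cannot have neighbors in both $L\setminus X_L$ and $R\setminus X_L$. Thus $\partial(D)\le|X_L|+\max(|L|,|R|)<|S|$.
\end{proof}

\paragraph{Narrow pieces.}
For a narrow piece we look for a small invariant set of candidate vertices.

\begin{definition}
Let $C$ be a narrow piece. A \emph{subpiece} of $C$ is a piece $P\subsetneq C$ with $\partial(P)\le\partial(C)$. Let $\cP(C)$ be the family of subpieces of maximum size, let $s(C)$ be this size, and put
\[
M(C)=C\cap\bigcup_{P\in\cP(C)}\Gamma(P).
\]
If $C$ has no subpiece, put $s(C)=1$ and $M(C)=C$. In both cases let $\rho(C)=|C|/s(C)\ge1$.
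\end{definition}

Since $C$ is connected, $\Gamma(P)$ meets $C$ for every subpiece $P$. Hence $M(C)\neq\emptyset$. As $\partial(P)\le\partial(C)$, it also follows that some vertex of $\Gamma(C)$ is missing from $\Gamma(P)$.

For a nonempty family $\cF\subseteq\cP(C)$ whose members all contain a vertex $v$, let $D_v(\cF)$ be the component of $\bigcap\cF$ that contains $v$.

\begin{lemma}\label{lem:cap}
Let $\emptyset\ne\cF'\subseteq\cF\subseteq\cP(C)$ and $v\in\bigcap\cF$. Then
\[
\partial(D_v(\cF))\le\partial(D_v(\cF'))\le t .
\]
The first inequality is strict if $\bigcup\cF\ne C$ and $D_v(\cF)\ne D_v(\cF')$.
\end{lemma}

\begin{proof}
Add the members of $\cF\setminus\cF'$ to $\cF'$ one at a time. Adding $P$ replaces the current component $D$ by a component of $D\cap P$. If $D\subseteq P$, nothing changes. Otherwise $D\cup P$ is a piece in $C$ that is larger than $P$, so it is not a subpiece. Hence either $D\cup P=C$ or $\partial(D\cup P)>\partial(C)$. In both cases $\partial(D\cup P)\ge\partial(P)$, and submodularity gives $\partial(D\cap P)\le\partial(D)$. If $\bigcup\cF\neq C$, only the second case occurs and the inequality is strict. The bound $t$ follows by starting from a single member of $\cF'$.
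\end{proof}

\begin{lemma}\label{lem:M}
Let $C$ be a narrow piece.
\begin{itemize}
\item[(a)] $|M(C)|\le c\,\rho(C)$.
\item[(b)] If $\rho(C)<2$, then a component of $C\setminus M(C)$ with more than $|C|/2$ vertices is narrow.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are trivial if $C$ has no subpiece, so assume that it has one.

(a) For $u\in\Gamma(C)$ and $v\in C$, let $\cP_{u,v}$ consist of the $P\in\cP(C)$ with $v\in P$ and $u\notin\Gamma(P)$. The union of this family is not $C$, because it contains no neighbor of $u$. We show by induction on $|\cF|$ that every nonempty $\cF\subseteq\cP_{u,v}$ satisfies
\[
|\cF|\le t^{\,t-\partial(D)},\qquad\text{where } D=D_v(\cF).
\]
This is clear for $|\cF|=1$. If $|\cF|\ge2$, then every member contains $D$ properly, since all members contain $D$ and have the same size. Being connected, every member contains some $x\in\Gamma(D)$. Thus $\cF$ is covered by the at most $t$ families $\cF_x=\{P\in\cF\mid x\in P\}$ with $x\in\Gamma(D)$. If $\cF_x$ is nonempty, then $D_v(\cF_x)\supseteq D\cup\{x\}$. So $\cF_x\neq\cF$, and $\partial(D_v(\cF_x))>\partial(D)$ by Lemma~\ref{lem:cap}. By induction $|\cF_x|\le t^{\,t-\partial(D)-1}$, and the claim follows.

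In particular $|\cP_{u,v}|\le t^t$. There are at most $t|C|$ pairs $(u,v)$, and each $P\in\cP(C)$ lies in $\cP_{u,v}$ for at least $s(C)$ of them. Hence $|\cP(C)|\le t^{t+1}\rho(C)$. Each $P$ contributes at most $t$ vertices to $M(C)$.

(b) Let $Q$ be such a component and let $v\in Q$. Every $P\in\cP(C)$ has more than $|C|/2$ vertices, so it meets $Q$. Since $Q$ is connected and avoids $\Gamma(P)$, we get $Q\subseteq P$. On the other hand, $\bigcap\cP(C)$ avoids $M(C)$. Therefore $Q=D_v(\cP(C))$, which is narrow by Lemma~\ref{lem:cap}.
\end{proof}

The next lemma pays for trying all vertices of $M(C)$.

\begin{lemma}\label{lem:telescope}
Every chain $C_1\supsetneq\dots\supsetneq C_d$ of narrow pieces satisfies $\prod_i\rho(C_i)\le n^{t+1}$.
\end{lemma}

\begin{proof}
Fix $b\in\{0,\dots,t\}$ and consider only the pieces of the chain with $\partial(C_i)=b$. If $C_j$ is the next such piece after $C_i$, then it is a subpiece of $C_i$, so $\rho(C_i)\le|C_i|/|C_j|$. The last such piece has $\rho(C_i)\le|C_i|$. The product over these pieces thus telescopes to at most $n$.
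\end{proof}

\subsection{The tree of runs in L}

Call a narrow piece \emph{branching} if $\rho(C)\ge2$, and \emph{sliding} otherwise. We assign to each piece $C$ a nonempty family of nonempty subsets of $C$, called its \emph{moves}.

\begin{itemize}
\item[1)] If $C$ is \textbf{wide}, its moves are the sets $X_L\cap C$ for the good partitions $(L,R)$ of $\Gamma(C)$.
\item[2)] If $C$ is \textbf{branching}, its moves are the singletons $\{z\}$ with $z\in M(C)$.
\item[3)] If $C$ is \textbf{sliding}, start with $P:=C$. As long as $P\setminus M(P)$ has a sliding component with more than $|C|/2$ vertices, replace $P$ by this component, which is unique. With the final $P$, the only move is $Z=(\Gamma(P)\cap C)\cup M(P)$.
\end{itemize}

For example, in a long cycle Rule~2 tries every first and every second vertex. On the long paths that remain, Rule~3 walks inwards from both ends and cuts out the middle half.

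\begin{lemma}\label{lem:slide}
The move $Z$ of a sliding piece $C$ has at most $t+2c$ vertices. Every component of $C\setminus Z$ is branching or has at most $|C|/2$ vertices.
\end{lemma}

\begin{proof}
The final $P$ is sliding and has more than $|C|/2$ vertices. Lemma~\ref{lem:M}(a) gives $|Z|\le t+2c$. A component $D$ of $C\setminus Z$ with $|D|>|C|/2$ meets $P$ and avoids $\Gamma(P)$, so it is a component of $P\setminus M(P)$. It is narrow by Lemma~\ref{lem:M}(b) applied to $P$. It is not sliding, because the loop has stopped.
\end{proof}

\begin{definition}
A \emph{run} is a sequence $C_1,Z_1,C_2,Z_2,\dots$ in which $C_1$ is a component of $V$, each $Z_i$ is a move of $C_i$ with its vertices listed in some order, and $C_{i+1}$ is a component of $C_i\setminus Z_i$. A run may be empty, end in a piece, or end in a move.

The nodes of the \emph{tree of runs} $\cT(G)$ are all the runs. The root is the empty run, and the parent of any other run is obtained by deleting its last entry.

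A run that ends in a move is labeled as follows. Let $z_1,\dots,z_q$ be the vertices of all its moves, in order, the last $r$ of which form the last move. The label is the $r\times q$ matrix that records which of $z_{q-r+1},\dots,z_q$ are adjacent to which of $z_1,\dots,z_q$. All other runs have the empty label.
\end{definition}

The rules do not refer to the names of the vertices, and every order of every move is used. Hence isomorphic graphs have isomorphic labeled trees of runs.

\begin{lemma}\label{lem:run}
Consider a run with pieces $C_1,\dots,C_d$, and let $m_i$ be the number of ordered moves of $C_i$. Then $\partial(C_i)\le K$, and every move of $C_i$ has at most $K$ vertices. Moreover $d=O(\log n)$ and $\prod_i m_i\le n^{O(1)}$.
\end{lemma}

\begin{proof}
We have $\partial(C_1)=0$ and $\Gamma(C_{i+1})\subseteq\Gamma(C_i)\cup Z_i$. If $C_i$ is narrow, its moves have at most $t+2c$ vertices, so $\partial(C_{i+1})\le K$. If $C_i$ is wide, its moves have fewer than $\partial(C_i)$ vertices, and $\partial(C_{i+1})<\partial(C_i)$ by Lemma~\ref{lem:wide}(c). This proves the bounds by $K$. It also shows that at most $K$ consecutive pieces are wide.

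By Lemma~\ref{lem:telescope} the run has at most $(t+1)\log n$ branching pieces. By Lemma~\ref{lem:slide}, a sliding piece other than $C_d$ is followed by a branching piece or by a piece of at most half its size. So there are at most $(t+2)\log n+1$ sliding pieces, and $d=O(\log n)$.

Finally, $m_i\le c\,\rho(C_i)$ if $C_i$ is branching, and $m_i\le2^KK!$ otherwise. The constants contribute $2^{O(d)}=n^{O(1)}$ to the product. The factors $\rho(C_i)$ contribute at most $n^{t+1}$ by Lemma~\ref{lem:telescope}.
\end{proof}

\begin{lemma}\label{lem:logspace}
The labeled tree $\cT(G)$, together with the last move of each run that ends in one, can be computed in logspace. Every label has $O(\log n)$ bits.
\end{lemma}

\begin{proof}
A piece $C$ with $\partial(C)\le K$ is a component of $G-\Gamma(C)$. We store it in $O(\log n)$ bits, as $\Gamma(C)$ and one vertex of $C$. By Theorem~\ref{thm:reingold} we can test membership in such a piece, count its vertices, and cycle through all such pieces. Exhaustive search therefore yields $s(C)$ and membership in $M(C)$. Searching through the sets of at most $K$ vertices yields the separators $X_L$. The loop in Rule~3 needs to remember only $C$ and the current $P$. So in logspace we can count the ordered moves of $C$ and find the one of a given lexicographic rank.

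The \emph{address} of a nonempty run with last piece $C_d$ has three parts:
\begin{itemize}
\item the least vertex $v$ of $C_d$,
\item one bit telling whether the run ends in a piece or in a move,
\item the concatenated ranks of its moves $Z_i$, each written with $\lceil\log(m_i+1)\rceil$ bits.
\end{itemize}
By Lemma~\ref{lem:run} an address has $O(\log n)$ bits. We can replay a run from its address while storing only the current piece and move, because $C_1$ is the component of $V$ containing $v$, and $C_{i+1}$ is the component of $C_i\setminus Z_i$ containing $v$.

We cycle through all strings up to the maximum address length and use the replay to discard those that are not addresses. The replay also gives the address of the parent and the last move. A second replay tests the vertices of the last move for adjacency with $z_1,\dots,z_q$, which gives the label. It has at most $K$ rows and $Kd=O(\log n)$ columns.
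\end{proof}

\subsection{A logspace algorithm for canonization}

Theorem~\ref{thm:lindell} extends to trees whose labels have $O(\log n)$ bits. To a node with label $w$, attach as many new leaves as the number with binary expansion $1w$. The new tree has polynomial size. Its leaves are exactly the new nodes, so it determines the labeled tree up to isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm composes four logspace steps.
\begin{itemize}
\item[1)] Compute $\cT(G)$ by Lemma~\ref{lem:logspace}.
\item[2)] Sort the children of every node by the strings that Theorem~\ref{thm:lindell} assigns to their labeled subtrees. Break ties by address.
\item[3)] At every run that ends in a piece, keep only the subtree of its first child.
\item[4)] Traverse the remaining tree in preorder. At each run that ends in a move, give the next free numbers to the vertices of this move, in their listed order.
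\end{itemize}

After Step~3 every remaining piece has exactly one move, and it is the disjoint union of this move and the pieces directly below it. Hence Step~4 numbers each vertex of $G$ exactly once.

Ties in Step~2 occur only between isomorphic labeled subtrees. So, by induction on the height, isomorphic graphs yield isomorphic \emph{ordered} labeled trees after Step~2, and therefore also after Step~3. It remains to check that the latter tree determines the adjacency matrix of the numbered graph.

The number of rows of a label is the size of the move, so the tree determines which numbers are assigned at which node. If two vertices are numbered at the same node, or at a node and one of its ancestors, their adjacency is recorded in a label. Otherwise the lowest common ancestor of the two nodes has at least two children, so it is the root or ends in a move $Z_i$. The two vertices then lie in different components of $V$ or of $C_i\setminus Z_i$, and they are not adjacent.
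\end{proof}

Comparing the canons of two graphs gives the main theorem of~\cite{DTW}, in the stronger form of~\cite{ES}.

\begin{corollary}\label{cor:iso}
For every $k\ge1$, isomorphism of graphs of treewidth at most $k$ is in \Log, and hence in \LogCFL. This holds whether or not a tree decomposition is part of the input.
\end{corollary}

\section{Tree distance width and given decompositions}

The other two results of~\cite{DTW} follow by simple encodings.

In a \emph{tree distance decomposition}~\cite{YBFT} the bags $X_i$ are indexed by a rooted tree and partition $V$. Each edge lies within one bag or joins two adjacent bags, and the distance of a vertex from the root bag is the depth of its own bag. The \emph{tree distance width} is the least possible size of a largest bag.

\begin{corollary}
For every $w\ge1$, the graphs of tree distance width at most $w$ can be canonized in logspace. Their isomorphism problem is complete for \Log.
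\end{corollary}

\begin{proof}
Replacing every non-root bag by its union with the parent bag gives a tree decomposition of width at most $2w-1$, so Theorem~\ref{thm:main} applies. Trees have tree distance width~$1$, and tree isomorphism is hard for \Log~\cite{JKMT}.
\end{proof}

Let $G$ and $H$ have tree decompositions with trees $T,T'$ and bags $X_i,X'_j$. An isomorphism $\phi$ from $G$ to $H$ \emph{respects} them if some isomorphism $\psi$ from $T$ to $T'$ satisfies $\phi(X_i)=X'_{\psi(i)}$ for all $i$.

\begin{corollary}
For every $k\ge1$, given two graphs with tree decompositions of width at most $k$, one can decide in logspace whether some isomorphism respects the decompositions.
\end{corollary}

\begin{proof}
Add a disjoint copy of $T$ to $G$, and join each node $i$ to all vertices of $X_i$. Attach two pendant vertices to each vertex of $G$ and three to each node of $T$. Treat $H$ in the same way. The pendant vertices distinguish graph vertices from tree nodes, so the new graphs are isomorphic exactly if a respecting isomorphism exists.

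The new graphs have treewidth at most $k+2$: root $T$, add $i$ and its parent to $X_i$, and give each pendant edge a bag of its own. Now apply Corollary~\ref{cor:iso}.
\end{proof}

If $\phi$ is only required to map the set of bags onto the set of bags, the same proof works with one new vertex for each distinct bag and without the edges of $T$.

\paragraph{Conclusions and open problems.}
We have reduced canonization of bounded treewidth graphs to canonization of trees, using one invariant recursion with polynomially many runs. We made no attempt to optimize the dependence on $k$, and it would be interesting to know how small the space bound can be made. Apart from the existence of balanced separators, the combinatorial argument rests mainly on submodularity. This raises the question whether it can be adapted to other width measures defined by submodular functions, such as rank-width.

\end{document}
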